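\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}

\begin{document}

\title[Gibbsianness after amalgamation]
{Gibbsianness after amalgamation:\\ the converse theorem and the almost everywhere problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merging states of a Markov chain with strictly positive transition matrix produces a Gibbs measure. We prove the converse: every hidden Markov measure which is Gibbsian on a full shift, for any continuous potential, arises in this way. The proof only requires finite Hankel rank. It shows that every ergodic Gibbs measure of finite rank, on any subshift, is hidden Markov.

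\noindent
We also treat arbitrary factors of H\"older Gibbs measures on subshifts of finite type. If such a factor is Gibbsian for a continuous potential, then it is Gibbsian for a H\"older one. Chazottes and Ugalde conjectured that it always satisfies the Gibbs inequality almost everywhere. We disprove this and characterize the factors for which the inequality holds with a constant depending on the point. It always holds with a constant $o(n)$ on cylinders of length $n$, and no power $n^\kappa$ with $\kappa<1$ suffices in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $\mu_\psi$ be the Gibbs measure of a H\"older potential $\psi$ on a subshift of finite type $X\subset A^\N$, for instance the law of a stationary Markov chain. A map $\pi:A\to B$ which merges symbols sends it to a measure $\nu=\mu_\psi\circ\pi^{-1}$, usually of infinite memory. Chazottes and Ugalde~\cite{CU} proved that $\nu$ is Gibbsian when $X$ is a full shift. For a Markov chain this hypothesis means that the transition matrix is strictly positive. They left the general case open.

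\begin{question}\label{q1}
When $X$ is an arbitrary subshift of finite type, which of the measures $\nu$ are Gibbsian, and how regular are their potentials?
\end{question}

\noindent It was known that $\nu$ need not be Gibbsian~\cite{CU03,LMV}. In Section~5 of~\cite{CU} it is conjectured that the failure is confined to a null set, that is, that the next question has a positive answer.

\begin{question}\label{q2}
Does $\nu$ always satisfy the Gibbs inequality at $\nu$--almost every point?
\end{question}

\noindent Our answers, stated precisely in Theorems~\ref{main}, \ref{ae} and~\ref{counter} and Corollary~\ref{iff}, are the following.

\begin{quote}
A fully supported hidden Markov measure is Gibbsian if and only if it is an amalgamation of some strictly positive Markov chain. For all $X$, $\psi$ and $\pi$, if $\nu$ is Gibbsian then it has a H\"older potential. The answer to Question~\ref{q2} is negative, even for measurable potentials. It becomes positive if the constant may grow like $o(n)$, and the exponent $1$ is optimal.
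\end{quote}

\noindent The first statement is tied to an older problem. For a hidden Markov measure, the matrix $(\nu[uv])$, indexed by words, has finite rank. Gilbert~\cite{Gi} conjectured that this property characterizes hidden Markov measures, and this is false~\cite{FR}. Theorem~\ref{main} shows that it is true for ergodic Gibbs measures.

\medskip\noindent Most earlier work on Question~\ref{q1} gives sufficient conditions. The main one is mixing in the fibers of $\pi$, studied by Yoo~\cite{Yoo} and Kempton~\cite{Ke}. Under that condition Piraino~\cite{Pi1,Pi2} proved that the H\"older, Walters and Bowen classes are preserved. Hong~\cite{Ho} studies the loss of the Gibbs property. Berghout and Verbitskiy~\cite{BV} give a further sufficient condition for continuity of the conditional probabilities. They point out that a necessary and sufficient condition cannot involve the fibers alone. Our characterization avoids this obstacle by allowing the hidden chain to be replaced by another one.

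\medskip\noindent Several ideas used below are borrowed. The link between hidden Markov measures and invariant polyhedral cones is due to Dharmadhikari~\cite{Dh} and Heller~\cite{He}. Anderson~\cite{An} and Vidyasagar~\cite{Vi} built such cones from forgetting properties, under additional hypotheses. For invertible $2\times2$ matrices, B\'ar\'any, K\"aenm\"aki and Morris~\cite{BKM} related H\"older Gibbs states to strictly invariant multicones. Our estimates on transfer operators follow the two--norm method of Doeblin and Fortet. The closest result to Theorem~\ref{ae}(a) that we know is that of Travers~\cite{Tr}, on hidden Markov models with a path--merging property.

\medskip\noindent Section~\ref{background} fixes the notation. Section~\ref{sec-main} deals with Question~\ref{q1} and Section~\ref{sec-ae} with Question~\ref{q2}. Section~\ref{comments} discusses the hypotheses and what remains open. The auxiliary results are proved in Section~\ref{proofs}.

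\section{Background Material}\label{background}

\subsection{Symbolic dynamics}
Alphabets are finite, $\N=\{0,1,\dots\}$, and $T$ is the shift. We write $y_m^n=y_m\cdots y_n$. For a word $w$, its length is $|w|$ and its cylinder is $[w]$. A word is \emph{admissible} for a subshift $Y\subset B^\N$ if it occurs in a point of $Y$. The subshift is \emph{irreducible} if for all admissible $u,v$ some word $uwv$ is admissible. A \emph{topological Markov chain} (TMC) is a subshift defined by a list of allowed words of length two. For a TMC $Y$ and a letter $b$, the set $Y_b:=\{y\in Y:\ by\in Y\}$ is clopen.

\medskip\noindent A subshift is \emph{sofic} if and only if there are finitely many follower sets $\{v:\ uv\text{ is admissible}\}$. An irreducible sofic shift $Y$ has a \emph{Fischer cover} \cite[Sections 3.2, 3.3]{LM}. This is a strongly connected graph with a finite vertex set $V$ and labelled edges, with the following properties.
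\begin{itemize}
\item The label map $\lambda$ sends the TMC $\tilde Y$ of infinite paths onto $Y$.
\item Edges leaving the same vertex have different labels.
\item Some admissible word is \emph{synchronizing}: all paths with this label end at the same vertex.
\end{itemize}

\subsection{Thermodynamic formalism}
Put $S_n\phi=\sum_{j<n}\phi\circ T^j$ and $\osc_E\phi=\sup_E\phi-\inf_E\phi$. Let $\var_n\phi$ be the largest oscillation of $\phi$ on a cylinder of length $n+1$. A function is \emph{H\"older} if $\var_n\phi$ decays exponentially. Two potentials are \emph{cohomologous} if they differ by $\zeta-\zeta\circ T$ with $\zeta$ continuous. The notation $\asymp$ means that a ratio is bounded above and below by positive constants. We use the Gibbs measures of~\cite{CU}, with the pressure absorbed in the potential.

\begin{definition}
An invariant probability $\nu$ on a subshift $Y$ is a \emph{Gibbs measure} for the continuous potential $\phi$ if, for some $C\geq1$,
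\begin{equation}\label{gibbs}
C^{-1}\leq \frac{\nu[y_0^{n-1}]}{\exp S_n\phi(y)}\leq C\qquad\text{for all }y\in Y,\ n\geq1 .
\end{equation}
\end{definition}

\noindent In this case $\phi$ has \emph{bounded distortion}, that is, $\sup_w\osc_{[w]}S_{|w|}\phi<\infty$. Also, with $C_1=C^3$,
\begin{equation}\label{qb}
C_1^{-1}\leq\frac{\nu[uv]}{\nu[u]\,\nu[v]}\leq C_1\qquad\text{whenever $uv$ is admissible.}
\end{equation}

\begin{proposition}\label{eigen}
Let $Y$ be an irreducible TMC and $\phi$ a continuous potential with bounded distortion. There is a unique $P\in\R$ such that $\phi-P$ has a Gibbs measure $\nu$. This measure is unique and ergodic. Moreover there is a continuous $h>0$ such that $g:=e^{\phi-P}h/h\circ T$ satisfies
\begin{equation}\label{jac}
\nu([w]\cap T^{-|w|}E)=\int_E G_w\,d\nu,\qquad G_w(y):=1_{Y_b}(y)\prod_{j<|w|}g(T^j(wy)),
\end{equation}
for every Borel set $E$ and every admissible word $w$ with last letter $b$.
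\end{proposition}

\noindent With $h$ merely measurable this is classical~\cite{Wa}. Continuity of $h$ under bounded distortion is treated in the recent preprint~\cite{CE}. We claim no priority for the proposition, and prove it in Section~\ref{pf-eigen} for completeness. We call $g$ the \emph{$g$--function} of $\nu$. By~\eqref{qb} and continuity,
\begin{equation}\label{Gbound}
C_1^{-1}\leq G_w/\nu[w]\leq C_1\qquad\text{on }Y_b .
\end{equation}

\subsection{Hidden measures and rank}

\begin{definition}
A \emph{hidden Gibbs measure} is a measure $\nu=\mu_\psi\circ\pi^{-1}$. Here $\mu_\psi$ is the Gibbs measure of a H\"older potential $\psi$ on an irreducible TMC $X\subset A^\N$, and $\pi:A\to B$ acts symbol by symbol. If $\mu_\psi$ is a Markov measure, $\nu$ is a \emph{hidden Markov measure}.
\end{definition}

\noindent After recoding by blocks, this covers all factor maps on irreducible subshifts of finite type. The measure $\nu$ is ergodic, and its support $\pi(X)$ is an irreducible sofic shift.

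\medskip\noindent The \emph{rank} of an invariant measure $\nu$ is the rank of the matrix $(\nu[uv])$, where $u$ and $v$ range over nonempty words. A hidden Markov measure has rank at most $|A|$.

\begin{definition}
Let $Y\subset B^\N$ be an irreducible TMC. A \emph{positive realization} of a measure $\nu$ on $Y$ consists of a finite set $A$, a surjection $\pi:A\to B$ and a stationary Markov measure $\mu$ on $A^\N$ with $\mu\circ\pi^{-1}=\nu$, whose transition matrix satisfies
\[ M(a,a')>0\iff \pi(a)\pi(a')\text{ is admissible for }Y. \]
\end{definition}

\noindent For $Y=B^\N$ this says that all entries of $M$ are strictly positive.

\section{Main Result}\label{sec-main}

\begin{theorem}\label{main}
Let $\nu$ be an ergodic Gibbs measure for a continuous potential $\phi$ on a subshift $Y$.
\begin{enumerate}
\item[(i)] If $\nu$ has finite rank, then $Y$ is sofic and $\nu$ is a hidden Markov measure. If in addition $Y$ is a TMC, then $\nu$ has a positive realization.
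\item[(ii)] If $\nu$ is a hidden Gibbs measure, in particular if it has finite rank, then $\phi$ is cohomologous to a H\"older potential on $Y$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{iff}
Let $\nu$ be an invariant probability whose support is an irreducible TMC. The following are equivalent:
\begin{enumerate}
\item[(a)] $\nu$ has finite rank and is Gibbsian for some continuous potential;
\item[(b)] $\nu$ is hidden Markov and Gibbsian for a H\"older potential;
\item[(c)] $\nu$ has a positive realization.
\end{enumerate}
\end{corollary}

\noindent So the theorem of Chazottes and Ugalde, applied to two--symbol potentials, already produces every Gibbsian hidden Markov measure on a full shift. We deduce Theorem~\ref{main} from three lemmas, proved in Sections~\ref{pf-cone}, \ref{pf-holder} and~\ref{pf-cover}.

\begin{lemma}[Realization]\label{cone}
A Gibbs measure of finite rank on an irreducible TMC has a positive realization.
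\end{lemma}

\begin{lemma}[Improvement of regularity]\label{holder}
If a Gibbs measure on an irreducible TMC is also a hidden Gibbs measure, then its $g$--function is H\"older.
\end{lemma}

\begin{lemma}[Passage to the Fischer cover]\label{cover}
Let $\nu$ be a Gibbs measure for a continuous potential $\phi$ on an irreducible sofic shift $Y$. Then $\phi\circ\lambda$ has a Gibbs measure $\tilde\nu$ on $\tilde Y$, and $\tilde\nu\circ\lambda^{-1}=\nu$. Furthermore:
\begin{enumerate}
\item[(a)] if $\nu$ has finite rank, so has $\tilde\nu$;
\item[(b)] if $\nu$ is hidden Gibbs, so is $\tilde\nu$;
\item[(c)] if the $g$--function of $\tilde\nu$ is H\"older, then $\phi$ is cohomologous to a H\"older potential on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
The subshift $Y$ is irreducible, since it is the support of an ergodic measure.

Suppose that $\nu$ has finite rank. For admissible $u$, consider the function $r_u(v)=\nu[uv]/(\nu[u]\nu[v])$ on admissible words. These functions span a finite--dimensional space. By~\eqref{qb} they take values in $\{0\}\cup[C_1^{-1},C_1]$, so they form a totally bounded set for the supremum norm. The support of $r_u$ is the follower set of $u$, and two of the functions with different supports are at distance at least $C_1^{-1}$. Hence there are finitely many follower sets, and $Y$ is sofic.

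By Lemmas~\ref{cover}(a) and~\ref{cone}, $\tilde\nu$ is hidden Markov. So is its image $\nu$. When $Y$ is a TMC, Lemma~\ref{cone} applies to $\nu$ itself. This proves (i).

For (ii), apply Lemma~\ref{cover}(b), then Lemma~\ref{holder} to $\tilde\nu$, and then Lemma~\ref{cover}(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
Clearly (b) implies (a), and (a) implies (c) by Lemma~\ref{cone}. That (c) implies (b) is the known direction~\cite{CU03,CU,Yoo}, and we recall the argument. One has $\nu[y_0^n]=p_{y_0}M_{y_0y_1}\cdots M_{y_{n-1}y_n}{\bf 1}$, where $p_b$ and $M_{bc}$ are strictly positive blocks of the stationary vector and of $M$. By Birkhoff's theorem these finitely many matrices contract the projective metric by a factor less than one. Thus $\log(\nu[y_0^n]/\nu[y_1^n])$ converges uniformly at an exponential rate. The limit is H\"older, and \eqref{gibbs} follows by telescoping.
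\end{proof}

\section{The Gibbs inequality almost everywhere}\label{sec-ae}

\noindent In this section $\nu$ is an arbitrary hidden Gibbs measure. Let $\hat\nu$ be its invariant extension to $B^{\mathbb Z}$. Write points as $\hat y=(y^-,y)$, where $y^-=(y_i)_{i<0}$, and let $\nu^-$ be the law of $y^-$. Summing~\eqref{qb} for $\mu_\psi$ over the lifts of a word gives $\nu[uv]\leq C\nu[u]\nu[v]$. Hence the density
\[ \rho:=\frac{d\hat\nu}{d(\nu^-\otimes\nu)} \]
exists and is at most $C$. As in~\eqref{jac}, let $G_w$ be the density of $E\mapsto\nu([w]\cap T^{-|w|}E)$ with respect to $\nu$. It is now only defined almost everywhere, and $G_w\leq C\nu[w]$.

\begin{definition}
We say that $\nu$ is \emph{almost everywhere Gibbs} if there is a real Borel function $\phi$ such that, for $\nu$--almost every $y$, \eqref{gibbs} holds for all $n$ with a finite constant $C=C(y)$.
\end{definition}

\noindent This is weaker than the property conjectured in~\cite{CU}, where the constant does not depend on $y$.

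\begin{theorem}\label{ae}
Let $\nu$ be a hidden Gibbs measure and $\phi_n(y):=\log(\nu[y_0^n]/\nu[y_1^n])$.
\begin{enumerate}
\item[(a)] There are functions $\phi,K\in L^1(\nu)$ and $\beta\in(0,1)$ such that $|\phi-\phi_n|\leq K\beta^n$ almost everywhere, for all $n\geq1$.
\item[(b)] The ratios $R_n(y):=\nu[y_0^{n-1}]e^{-S_n\phi(y)}$ satisfy, almost everywhere,
\[ R_n\geq C^{-1},\qquad \lim_{n\to\infty}\frac{R_n}{n}=0,\qquad \lim_{N\to\infty}\frac1N\sum_{n=1}^NR_n=(\nu^-\otimes\nu)\{\rho>0\}\leq1 . \]
\item[(c)] The measure $\nu$ is almost everywhere Gibbs if and only if $\rho\geq c$ holds $\hat\nu$--almost everywhere for some $c>0$. In that case the potential $\phi$ of {\rm(a)} can be used.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{counter}
\begin{enumerate}
\item[(a)] There are a mixing TMC on four symbols and an amalgamation $\pi$ such that $\mu_\psi\circ\pi^{-1}$ fails to be almost everywhere Gibbs for every H\"older potential $\psi$.
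\item[(b)] For each $\kappa<1$ there is a hidden Markov measure $\nu$, with four hidden states and full support on three symbols, such that for every real Borel function $\phi'$,
\[ \limsup_{n\to\infty}\frac{\left|\log\nu[y_0^{n-1}]-S_n\phi'(y)\right|}{\log n}>\kappa\qquad\text{for $\nu$--almost every }y. \]
\end{enumerate}
\end{theorem}

\noindent Let $E_n$ be the conditional expectation under $\nu$ given the first $n$ symbols. The next lemma is proved in Section~\ref{pf-memory}.

\begin{lemma}[Loss of memory]\label{memory}
There is $\gamma\in(0,1)$ such that $\|G_b-E_nG_b\|_{L^1(\nu)}=O(\gamma^n)$ for every letter $b$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ae}]
(a) Put $g(y)=G_{y_0}(Ty)$ and $g_n(y)=(E_nG_{y_0})(Ty)=e^{\phi_n(y)}$. Both are at most $1$, and Lemma~\ref{memory} gives $\|g-g_n\|_{L^1}=O(\gamma^n)$. We have
\[ \nu\{g<t\}=\sum_b\int_{\{G_b<t\}}G_b\,d\nu\leq|B|\,t, \]
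and the same bound holds for $g_n$. So $\phi:=\log g$ and the $\phi_n$ are bounded in $L^2(\nu)$.

Where $\min(g,g_n)\geq\gamma^{n/2}$ we have $|\phi-\phi_n|\leq\gamma^{-n/2}|g-g_n|$. The remaining set has measure $O(\gamma^{n/2})$. By Cauchy--Schwarz, $\|\phi-\phi_n\|_{L^1}=O(\gamma^{n/4})$. Take $\beta=\gamma^{1/5}$ and $K=\sum_n\beta^{-n}|\phi-\phi_n|$.

\medskip\noindent (b) Let $w=y_0^{n-1}$. The chain rule for densities gives $e^{S_n\phi(y)}=G_w(T^ny)$ almost everywhere. So $R_n(y)=\nu[w]/G_w(T^ny)\geq C^{-1}$. Put
\[ \rho_n(\hat y):=\frac1{\nu[w]}\int_{[w]}\rho(y^-,z)\,d\nu(z). \]
On the set $\{y_0^{n-1}=w\}$ use the coordinates $(y^-,T^ny)$. We compute the density of $\hat\nu$ with respect to $\nu^-\otimes\nu$ in these coordinates in two ways. Cutting at time $0$ gives $\rho(\hat y)\,G_w(T^ny)$. Cutting at time $n$ gives $\rho(T^n\hat y)\,\nu[w]\rho_n(\hat y)$, since $\nu[w]\rho_n$ is the probability of $w$ given $y^-$. Therefore
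\begin{equation}\label{asym}
R_n(y)\,\rho(T^n\hat y)=\frac{\rho(\hat y)}{\rho_n(\hat y)}\longrightarrow1\qquad\hat\nu\text{--almost everywhere},
\end{equation}
by martingale convergence and because $\hat\nu\{\rho=0\}=0$. Now $\int\rho^{-1}d\hat\nu=(\nu^-\otimes\nu)\{\rho>0\}$. Both limits in (b) follow from the ergodic theorem applied to $1/\rho$.

\medskip\noindent (c) If $\rho\geq c$, then $R_n(y)$ is bounded in $n$ for almost every $y$, by~\eqref{asym}.

Conversely, for a Borel function $\phi'$ put
\begin{equation}\label{Dn}
D_n(y):=\log\nu[y_0^{n-1}]-S_n\phi'(y).
\end{equation}
Then
\begin{equation}\label{Dshift}
D_{n+1}(y)-D_n(Ty)=\phi_n(y)-\phi'(y)\longrightarrow\phi(y)-\phi'(y)\qquad\text{almost everywhere.}
\end{equation}
Suppose that $D_n(y)$ is bounded in $n$ for almost every $y$, and let $U=\limsup_n D_n$. By~\eqref{Dshift}, $U-U\circ T=\phi-\phi'$. Hence $\log R_n=D_n-U+U\circ T^n$.

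By~\eqref{asym}, the function $\log\rho(\hat y)+U(y)$ is therefore bounded along almost every forward orbit. Ergodicity gives a constant $M$ with $|\log\rho+U|\leq M$, $\hat\nu$--almost everywhere. In particular $\rho(y^-,y)\leq e^{M-U(y)}$ holds $\nu^-\otimes\nu$--almost everywhere. Since $\int\rho(y^-,y)\,d\nu^-(y^-)=1$, we obtain $U\leq M$. Hence $\rho\geq e^{-2M}$, $\hat\nu$--almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
(a) Let $A=\{b,c,1,2\}$, with allowed words
\[ bb,\ bc,\ cb,\ b1,\ 1b,\ c2,\ 2c,\ 11,\ 12,\ 22 . \]
Let $\pi$ send $1$ and $2$ to a letter $a$, and fix $b$ and $c$. Put $\alpha_i=e^{\psi(i^\infty)}$ for $i=1,2$, so that $\mu_\psi[1^k2^l]\asymp\alpha_1^k\alpha_2^l$.

Suppose that $\alpha_1\leq\alpha_2$, and take $u=ba^n$ and $v=a^nb$. The only lifts of $uv$ and $v$ are $b1^{2n}b$ and $1^nb$. The word $u$ has the $n$ lifts $b1^k2^{n-k}$, $1\leq k\leq n$. Hence $\nu[uv]/(\nu[u]\nu[v])=O(1/n)$.

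Since $b$ has a single lift, $\nu[wbw']\asymp\nu[wb]\,\nu[bw']$ whenever $wb$ and $bw'$ are admissible. So $\nu[u'uvv']\leq O(1/n)\,\nu[u'u]\,\nu[vv']$, uniformly in the words $u',v'$. Thus $\rho=O(1/n)$ on the cylinder where $y^-$ ends with $u$ and $y$ begins with $v$. This cylinder has positive $\hat\nu$--measure, and Theorem~\ref{ae}(c) applies. If $\alpha_2<\alpha_1$, argue in the same way with $u=ca^n$ and $v=a^nc$.

\medskip\noindent (b) Fix $q\in(0,1/2)$, and put $p_b=1/2$ and $p_c=q$. The hidden states are $b,c,a_b,a_c$. For $s\in\{b,c\}$, the chain moves from $s$ or $a_s$ to $a_s$ with probability $p_s$, and to each of $b$ and $c$ with probability $(1-p_s)/2$. Merge $a_b$ and $a_c$ into $a$.

Under $\nu_0:=\nu(\,\cdot\mid y_0\neq a)$, the sequence $y$ is a concatenation of independent blocks, the block $sa^m$ having probability $\frac12(1-p_s)p_s^m$. Also $\nu[a^m]\asymp2^{-m}$. With $D_n$ as in~\eqref{Dn}, $u=y_0^{n-1}$ and $v=y_n^{n+k-1}$, we have
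\begin{equation}\label{cocycle}
D_{n+k}(y)=D_n(y)+D_k(T^ny)+I(u,v),\qquad I(u,v):=\log\frac{\nu[uv]}{\nu[u]\nu[v]} .
\end{equation}
If $v$ begins with $b$ or $c$, then $I(u,v)=O(1)$. If $u$ ends with $s\in\{b,c\}$, then $I(u,a^m)=m\log(2p_s)+O(1)$.

By~\eqref{Dshift} and ergodicity, $\limsup_n|D_n|/\log n$ is almost everywhere constant. We show that it is at least
\[ \kappa_q:=\frac{\log(1/(2q))}{\log(4/q)} . \]
This suffices, since $\kappa_q\to1$ as $q\to0$. Suppose the contrary. Then, for some $\kappa\in(0,\kappa_q)$, almost every $y$ satisfies $|D_n(y)|\leq\kappa\log n+C(y)$ for all $n\geq1$.

Call an event depending on $m$ \emph{likely} if its $\nu_0$--probability tends to $1$ as $m\to\infty$. Let $\tau_{s,j}$ be the length of the initial segment of $y$ which ends with the $j$th block equal to $sa^m$. By independence of the blocks, $T^{\tau_{s,j}}y$ has law $\nu_0$. By Wald's identity, $\tau_{s,j}$ has mean $O(jp_s^{-m})$. So, for fixed $j$, it is likely that
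\begin{equation}\label{likely}
|D_n(y)|\leq\kappa m\log(1/p_s)+\sqrt m\qquad\text{for all }n\leq\tau_{s,j}.
\end{equation}
With $\tau=\tau_{s,1}$ and $y'=T^\tau y$, Eq.~\eqref{cocycle} gives
\[ D_\tau(y)=D_{\tau-m}(y)+D_m(a^my')+m\log(2p_s)+O(1). \]
Taking $s=b$, we see that $D_m(a^my')\leq2\kappa m\log2+O(\sqrt m)$ is likely. This statement involves only $y'$, whose law is $\nu_0$. It is therefore also likely when $s=c$. Taking $s=c$, it is then likely that
\[ D_{\tau_{c,1}}(y)\leq m\big(\kappa\log(4/q)-\log(1/(2q))\big)+O(\sqrt m)\leq-\epsilon m , \]
where $\epsilon>0$ does not depend on $m$.

Apply this to $y,T^{\tau_{c,1}}y,\dots,T^{\tau_{c,j-1}}y$, which all have law $\nu_0$, and add the results using~\eqref{cocycle}. For fixed $j$ it is likely that $D_{\tau_{c,j}}(y)\leq-j\epsilon m+O(j)$. This contradicts~\eqref{likely} once $j\epsilon>\kappa\log(1/q)$.
\end{proof}

\section{Comments and Open Questions}\label{comments}

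\noindent Lemma~\ref{cone} uses two consequences of the Gibbs property: Inequality~\eqref{qb} and the continuity of $g$. Neither is enough alone, as the following variants of the example in~\cite{FR} show. Let $\alpha$ be an angle which is not a rational multiple of a full turn. Consider the stationary binary renewal processes in which the number of zeros between consecutive ones has law
\[ r_n\propto2^{-n}(2+\cos n\alpha)\qquad\text{or}\qquad r_n\propto2^{-n}(n+2+\cos n\alpha). \]
Both have full support, and both have finite rank because $r_n$ satisfies a linear recurrence. The first satisfies~\eqref{qb}. The second has a continuous positive $g$--function, since $r_n/\sum_{j\geq n}r_j\to1/2$.

Neither is hidden Markov. Otherwise $r_n=xM^nx'$ for some nonnegative matrix $M$ and nonnegative vectors $x,x'$. By Perron--Frobenius theory, the poles of $\sum r_nz^n$ of least modulus would then be positive multiples of roots of unity. But $2e^{i\alpha}$ is such a pole.

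\medskip\noindent The positive chain of Theorem~\ref{main} is obtained by compactness, and may have many more states than a given realization. It would be useful to bound their number in terms of the rank and of the H\"older data of $g$. Corollary~\ref{iff} is a structural characterization, and we do not claim an algorithm which decides Gibbsianness. Finally, Theorem~\ref{ae}(c) concerns one measure at a time. We have not characterized the maps $\pi$ for which all images are almost everywhere Gibbs.

\section{Proofs}\label{proofs}

\subsection{Preliminary result: proof of Proposition~\ref{eigen}}\label{pf-eigen}

\subsubsection{The measure}
Let $\cL f(y)=\sum_{b:\,by\in Y}e^{\phi(by)}f(by)$. The Schauder--Tychonoff theorem gives a probability $m$ with $\cL^*m=e^Pm$. Subtracting $P$ from $\phi$, assume that $P=0$. If $w$ has length $n$ and last letter $b$, then
\[ m([w]\cap T^{-n}E)=\int_{E\cap Y_b}e^{S_n\phi(wy)}\,dm(y). \]
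By irreducibility $m$ has full support. By bounded distortion, $m[w]\asymp e^{S_n\phi}$ on $[w]$.

Suppose that $E=T^{-1}E$ and $m(E)>0$. The formula and irreducibility give $m(E\cap Y_b)>0$ for all $b$. Then $m([w]\cap E)\geq c\,m[w]$ for all $w$, with $c>0$, so $m(E)=1$. Thus every invariant probability which is absolutely continuous with respect to $m$ is ergodic. Consequently there is at most one.

If $f\geq0$ depends on the first $n$ symbols, then
\begin{equation}\label{Lbound}
\cL^nf\leq C\int f\,dm .
\end{equation}
Every admissible word can be connected to any $y\in Y$ by at most $|B|$ symbols. So $\sum_{j=0}^{|B|}\cL^{n+j}1$ is bounded below by a positive constant. Let $h$ be a weak limit point in $L^2(m)$ of the Ces\`aro averages of $\cL^n1$. Then $h\asymp1$ and $\cL h=h$ almost everywhere. Hence $\nu=hm$ is an ergodic Gibbs measure, and \eqref{jac} holds. Summing~\eqref{gibbs} over cylinders shows that $P$ is unique. Any Gibbs measure for $\phi$ is absolutely continuous with respect to $m$, so it equals $\nu$.

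\subsubsection{Continuity}
Let $h^+(y)$ and $h^-(y)$ be the limits, as $n\to\infty$, of the essential supremum and infimum of $h$ on $[y_0^n]$. The function $h^+$ is upper semicontinuous, $h^-$ is lower semicontinuous, and both are positive. Also $h^-\leq h\leq h^+$ almost everywhere.

Since $\phi$ is continuous, $h^+\leq\cL h^+$ and $h^-\geq\cL h^-$ everywhere. Integration against $m$ shows that both are equalities almost everywhere. By the uniqueness above, $h^\pm=c_\pm h$ almost everywhere, with $c_-\leq1\leq c_+$. Taking envelopes again and using semicontinuity,
\[ c_+h^+=(h^+)^+\leq h^+,\qquad c_-h^-=(h^-)^-\geq h^- . \]
So $c_\pm=1$.

The function $o=h^+-h^-\geq0$ is therefore upper semicontinuous, vanishes almost everywhere, and satisfies $o\leq\cL o$. Let $o_n(y)$ be the supremum of $o$ on $[y_0^{n-1}]$, so that $o_n\downarrow o$. By~\eqref{Lbound}, $o\leq\cL^no_n\leq C\int o_n\,dm\to0$. Hence $h^+=h^-$ is a continuous version of $h$. \qed

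\subsection{Proof of Lemma~\ref{cone}}\label{pf-cone}

\subsubsection{The linear model}
For $b\in B$, let $V_b\subset C(Y_b)$ be the span of the functions $G_u$, where $u$ is admissible and ends with $b$. The linear map $F\mapsto(\int_{[v]\cap Y_b}F\,d\nu)_v$ is injective and sends $G_u$ to the row $(\nu[uv])_v$. So $V_b$ has finite dimension. Let $V_b^+$ be the open cone of strictly positive functions in $V_b$.

If $bw$ is admissible and $w$ ends with $c$, define
\[ \Lambda_wF(y):=G_w(y)F(wy),\qquad F\in V_b,\ y\in Y_c . \]
For the empty word let $\Lambda_w$ be the identity. We have $\Lambda_wG_u=G_{uw}$ and $\Lambda_{wv}=\Lambda_v\Lambda_w$. So $\Lambda_w$ maps $V_b$ into $V_c$, and $V_b^+$ into $V_c^+$. By~\eqref{jac},
\begin{equation}\label{mass}
\int_{Y_c}\Lambda_wF\,d\nu=\int_{[w]}F\,d\nu .
\end{equation}
On $V_b^+$ consider the projective distance $d(F,F')=\osc_{Y_b}\log(F/F')$. Note that $d(\Lambda_wF,\Lambda_wF')=\osc_{[w]}\log(F/F')$.

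\subsubsection{Contraction}
We claim that there is $n\geq1$ such that
\begin{equation}\label{contract}
d(\Lambda_wF,G_{uw})\leq\tfrac12\,d(F,G_u)\qquad\text{if }|w|=n,\ uw\text{ is admissible and }d(F,G_u)\leq1 .
\end{equation}
Let $G=G_u/\nu[u]$ and $\delta=d(F,G)$. We may assume that $\delta>0$ and, after scaling $F$, that $\min F/G=1$. Put $H=(F-G)/\delta\in V_b$. Since $e^\delta-1\leq2\delta$, Eq.~\eqref{Gbound} gives $0\leq H\leq2C_1$ and $C_1^{-1}\leq G\leq C_1$.

Bounded subsets of a finite--dimensional space of continuous functions are equicontinuous. So the quotients $H/G$ obtained in this way form an equicontinuous family. Choose $n$ such that they all oscillate by at most $1/2$ on cylinders of length $n$. Then $\log(F/G)=\log(1+\delta H/G)$ oscillates by at most $\delta/2$ on $[w]$. This is~\eqref{contract}.

To obtain a contraction in one step, define for $F\in V_b^+$
\[ \Theta_b(F):=\inf_u\ \max_{0\leq|w|<n}\ 2^{|w|/n}\,d(\Lambda_wF,G_{uw}). \]
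Here $u$ ranges over admissible words ending with $b$, and $w$ over words with $bw$ admissible. The function $\Theta_b$ is invariant under scaling and $2$--Lipschitz for $d$, hence continuous. If $bc$ is admissible, then
\begin{equation}\label{onestep}
\Theta_b(F)<1\quad\Longrightarrow\quad\Theta_c(\Lambda_cF)\leq2^{-1/n}.
\end{equation}
Indeed, take $u$ for which the maximum is less than $1$, and use $uc$ in the definition of $\Theta_c(\Lambda_cF)$. For $|w|<n-1$, the term of $w$ is $2^{-1/n}$ times the former term of $cw$. For $|w|=n-1$, it is at most $2^{(n-1)/n}/2$ by~\eqref{contract}.

\subsubsection{The Markov chain}
Let $\Delta_b$ be the affine space of those $F\in V_b$ with $\int_{Y_b}F\,d\nu=1$, and put
\[ O_b=\{F\in\Delta_b\cap V_b^+:\Theta_b(F)<1\},\qquad K_b=\{F\in\Delta_b\cap V_b^+:\Theta_b(F)\leq2^{-1/n}\}. \]
The set $O_b$ is open in $\Delta_b$. Its elements satisfy $\osc\log F\leq1+2\log C_1$, so they are uniformly bounded above and away from zero. Therefore $K_b$ is a compact subset of $O_b$. It contains $G_b/\nu[b]$.

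Cover $K_b$ by the interiors, relative to $\Delta_b$, of finitely many simplices with vertices in $O_b$. Let $(F_a)_{a\in A_b}$ list all these vertices. Then $K_b$ lies in the relative interior of their convex hull. So each element of $K_b$ is a convex combination of the $F_a$, $a\in A_b$, in which \emph{all} weights are strictly positive.

Let $A$ be the disjoint union of the $A_b$, and let $\pi=b$ on $A_b$. If $a\in A_b$ and $bc$ is admissible, then $\Lambda_cF_a$ is a positive multiple of an element of $K_c$, by~\eqref{onestep}. Thus
\[ \Lambda_cF_a=\sum_{a'\in A_c}M(a,a')F_{a'}\qquad\text{with all }M(a,a')>0 . \]
Set the other entries of $M$ equal to zero. By~\eqref{mass}, $M$ is stochastic. It is irreducible because $Y$ is.

Let $p$ be its stationary vector and $\mu$ the corresponding Markov measure. Extend $F_a$ by zero outside $Y_{\pi(a)}$. For a word $v=v_1\cdots v_k$, iterating the last display and using~\eqref{mass} gives
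\[ \mu(\pi^{-1}[v])=\sum_ap(a)\sum_{a_i\in A_{v_i}}M(a,a_1)\cdots M(a_{k-1},a_k)=\int_{[v]}\sum_ap(a)F_a\,d\nu . \]
So the invariant probability $\mu\circ\pi^{-1}$ is absolutely continuous with respect to the ergodic measure $\nu$. Hence the two are equal. \qed

\subsection{Transfer operators modulo invisible functions}\label{operators}
This subsection prepares the proofs of Lemmas~\ref{holder} and~\ref{memory}. Let $\nu=\mu\circ\pi^{-1}$, with $\mu=\mu_\psi$, be a hidden Gibbs measure. By Ruelle's theorem~\cite{PP} we may replace $\psi$ by a cohomologous H\"older potential whose transfer operator fixes the function $1$ and the measure $\mu$. Choose $\theta\in(0,1)$ with $\var_n\psi=O(\theta^n)$. Let $\cF$ be the space of real functions on $X$ with finite norm
\[ \|f\|=\|f\|_\infty+|f|_\theta,\qquad|f|_\theta=\sup_{n\geq0}\theta^{-n}\var_nf . \]
Its unit ball is compact for uniform convergence. For $w\in B^n$ put
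\[ L_wf(x)=\sum_{u:\ \pi u=w,\ ux\in X}e^{S_n\psi(ux)}f(ux),\qquad h_w=L_w1 . \]
Then $L_{wv}=L_vL_w$, and the empty word gives the identity.

We have $e^{S_n\psi(ux)}\leq C\mu[u]$. If $x_0^k={x'}_0^k$ with $k\geq0$, the same words $u$ occur for $x$ and $x'$. Their weights differ by at most $C\theta^k\mu[u]$, and $|f(ux)-f(ux')|\leq\theta^{n+k}|f|_\theta$. Summing over $u$, we find $C_0\geq1$ such that
\begin{equation}\label{LY}
\|L_wf\|\leq C_0\,\nu[w]\,\big(\|f\|_\infty+\theta^{|w|}|f|_\theta\big)\leq C_0\,\nu[w]\,\|f\| .
\end{equation}

Let $\Pi f$ be the density of $(f\mu)\circ\pi^{-1}$ with respect to $\nu$. Thus $|\Pi f|\leq\|f\|_\infty$. Put $|f|_1=\|\Pi f\|_{L^1(\nu)}$. The duality relation
\[ \int (L_wf)\,k\,d\mu=\int_{\pi^{-1}[w]}f\cdot k\circ T^{|w|}\,d\mu, \]
valid for bounded measurable $k$, yields
\begin{equation}\label{Pi}
\Pi h_w=G_w,\qquad\Pi(L_wf)(y)=G_w(y)\,\Pi f(wy),\qquad|L_wf|_1=\int_{[w]}|\Pi f|\,d\nu .
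\end{equation}
The space $Z=\{z\in\cF:\Pi z=0\}$ of \emph{invisible} functions is therefore preserved by every $L_w$. Put $|f|_Z=\inf_{z\in Z}\|f-z\|$. Working modulo $Z$ is what replaces mixing in the fibers.

\begin{lemma}\label{ehrling}
For every $\epsilon>0$ there are $k\geq1$ and $K<\infty$ such that
\[ |L_vf|_Z\leq\nu[v]\,\big(\epsilon\|f\|+K|f|_1\big)\qquad\text{for all }f\in\cF,\ v\in B^k . \]
\end{lemma}

\begin{proof}
Choose $k$ with $2C_0\theta^k<\epsilon$. If no $K$ works, there are a word $v\in B^k$ with $\nu[v]>0$ and functions $f_j$ such that
\[ \|f_j\|=1,\qquad |f_j|_1\to0,\qquad |L_vf_j|_Z>\epsilon\,\nu[v]. \]
Along a subsequence, $f_j$ converges uniformly to some $z$ with $\|z\|\leq1$. Then $z\in Z$. By~\eqref{LY},
\[ |L_vf_j|_Z\leq\|L_v(f_j-z)\|\leq C_0\nu[v]\big(\|f_j-z\|_\infty+2\theta^k\big). \]
For large $j$ this is less than $\epsilon\nu[v]$, a contradiction.
\end{proof}

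\noindent Fix $f\in\cF$. For an admissible word $u$, possibly empty, call
\[ f'=(L_uf-t\,h_u-z)/\nu[u],\qquad t\in\R,\ z\in Z, \]
a \emph{representative at $u$}. Let $N_u$ be the infimum of $\|f'\|$ over all representatives at $u$. By~\eqref{LY}, $N_u\leq C_0\|f\|$, and the function $\bar h_u:=h_u/\nu[u]$ has norm at most $C_0$. If $f'$ is a representative at $u$ and $uwv$ is admissible, the definitions give
\begin{equation}\label{rep}
\frac{\nu[uwv]}{\nu[u]}\,N_{uwv}\leq|L_vL_w(f'-t\,\bar h_u)|_Z\qquad\text{for every }t\in\R .
\end{equation}

\subsection{Proof of Lemma~\ref{holder}}\label{pf-holder}
Now $Y=\pi(X)$ is a TMC and $\nu$ is Gibbsian. So the functions $G_w$ are continuous, and \eqref{qb} and~\eqref{Gbound} hold. Let $\cH$ be the space of those $f\in\cF$ for which $\Pi f$ has a continuous version; we always use that version. It contains $1$ and $Z$. By~\eqref{Pi} it is preserved by every $L_w$.

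The unit ball of $\cH$ is relatively compact for the uniform norm, and $\Pi$ does not increase that norm. By the Arzel\`a--Ascoli theorem,
\[ \omega_m:=\sup\{\osc_{[w]}\Pi f:\ f\in\cH,\ \|f\|\leq1,\ |w|=m\}\longrightarrow0 . \]
Put $C_2=1+C_0C_1$. Choose $\epsilon$, then $k$ and $K$ from Lemma~\ref{ehrling}, and then $m$, so that $C_1^2C_2(\epsilon C_0+K\omega_m)\leq1/2$.

Let $f\in\cH$, and let $uwv$ be admissible with $|w|=m$ and $|v|=k$. Let $f'$ be a representative at $u$; it belongs to $\cH$. By~\eqref{Gbound}, $\Pi\bar h_u\geq C_1^{-1}$ on $[w]$. So there is $t$ with $|t|\leq C_1\|f'\|$ such that, for $f''=f'-t\bar h_u$, the function $\Pi f''$ vanishes at some point of $[w]$. We have $\|f''\|\leq C_2\|f'\|$. By~\eqref{LY} and~\eqref{Pi},
\[ \|L_wf''\|\leq C_0C_2\,\nu[w]\,\|f'\|,\qquad|L_wf''|_1\leq\omega_mC_2\,\nu[w]\,\|f'\| . \]
Combining~\eqref{rep}, Lemma~\ref{ehrling} and~\eqref{qb},
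\[ N_{uwv}\leq\frac{\nu[u]\nu[w]\nu[v]}{\nu[uwv]}\,C_2(\epsilon C_0+K\omega_m)\|f'\|\leq\tfrac12\|f'\| . \]
Thus $N_{uwv}\leq N_u/2$. By induction, $N_u\leq2^{-j}\|f\|$ when $|u|=j(m+k)$.

If $u$ ends with $b$ and $y\in Y_b$, a representative at $u$ satisfies
\[ \Pi f'(y)=\frac{G_u(y)}{\nu[u]}\,\big(\Pi f(uy)-t\big). \]
By~\eqref{Gbound}, $\osc_{[u]}\Pi f\leq2C_1N_u$. Hence $\Pi f$ is H\"older for every $f\in\cH$. Taking $f=h_b$ shows that each $G_b$ is H\"older. So is $g(y)=G_{y_0}(Ty)$. \qed

\subsection{Proof of Lemma~\ref{cover}}\label{pf-cover}

\subsubsection{The lift}
The potential $\phi\circ\lambda$ has bounded distortion. By Proposition~\ref{eigen}, $\phi\circ\lambda-P$ has an ergodic Gibbs measure $\tilde\nu$ for some $P$. Each admissible word $w$ labels between $1$ and $|V|$ paths. So $\tilde\nu(\lambda^{-1}[w])\asymp e^{-|w|P}\nu[w]$. This forces $P=0$. It also shows that $\nu$ is absolutely continuous with respect to the ergodic measure $\tilde\nu\circ\lambda^{-1}$, so the two are equal.

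For $p\in V$, let $U_p$ be the set of synchronizing words which lead to $p$ and have no shorter synchronizing suffix. Since $\nu$ is ergodic with full support, almost every past contains a synchronizing word. It then has a synchronizing suffix, and the shortest one determines the current vertex. Therefore every invariant probability $\sigma$ on $\tilde Y$ with image $\nu$ satisfies
\begin{equation}\label{lift}
\sigma[e]=\sum_{u\in U_p}\nu[u\lambda(e)]\qquad\text{for each finite path $e$ starting at $p$.}
\end{equation}
In particular $\tilde\nu$ is the only invariant lift of $\nu$.

\subsubsection{Proof of (a)}
Let $\mathcal R$ be the span of the rows $v\mapsto\nu[uv]$. It has finite dimension, so it is closed under pointwise limits. Let $e$ be a path ending at $p'$. By~\eqref{lift}, the row $e'\mapsto\tilde\nu[ee']$ has the form
\[ e'\mapsto 1_{\{e'\text{ is a path starting at }p'\}}\;r(\lambda(e')),\qquad r\in\mathcal R . \]
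So $\tilde\nu$ has rank at most $|V|\dim\mathcal R$.

\subsubsection{Proof of (b)}
Let $\nu=\mu_\psi\circ\pi^{-1}$. The pairs $(x,\tilde y)\in X\times\tilde Y$ with $\pi x=\lambda\tilde y$ form a TMC. Take such a pair in which every admissible word of $X$ occurs infinitely often in $x$. It eventually stays in one irreducible component $W$. So each admissible word of $X$ has at least one lift to $W$, and it has at most $|V|$.

As in the first step, the Gibbs measure of the H\"older potential $(x,\tilde y)\mapsto\psi(x)$ on $W$ projects to $\mu_\psi$. Its projection to $\tilde Y$ is then an invariant lift of $\nu$, so it equals $\tilde\nu$.

\subsubsection{Proof of (c)}
Let $Y^p\subset Y$ be the closed set of labels of infinite paths starting at $p$. For nonempty $I\subset V$ put $Y^I=\bigcap_{p\in I}Y^p$. We first prove a gluing property: \emph{a function on a finite union of sets $Y^I$ which is H\"older on each of them is H\"older on the union.}

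Let $y\in Y^I$ and $y'\in Y^J$ share their first $n>n_0:=|V|^{|V|}$ symbols. Follow this common word from all vertices of $I\cup J$ at once. The tuple of positions repeats within the last $n_0$ steps. Repeating the corresponding loop forever gives a point of $Y^I\cap Y^J$ which shares its first $n-n_0$ symbols with $y$ and $y'$. The triangle inequality proves the gluing property.

By Proposition~\ref{eigen}, the $g$--function $\tilde g$ of $\tilde\nu$ satisfies $\log\tilde g=\phi\circ\lambda+\chi-\chi\circ T$, with $\chi$ continuous on $\tilde Y$. For $y\in Y^p$, let $\chi_p(y)$ be the value of $\chi$ on the path from $p$ with label $y$. We claim that $\chi_p-\chi_{p'}$ is H\"older on $Y^p\cap Y^{p'}$.

Pairs $z=(\tilde y,\tilde y')$ with equal labels are the infinite paths of a graph with vertex set $V\times V$. On them put $\delta(z)=\chi(\tilde y)-\chi(\tilde y')$. The function $\delta-\delta\circ T$ equals $\log\tilde g(\tilde y)-\log\tilde g(\tilde y')$, so its variations are $O(\vartheta^n)$ for some $\vartheta<1$. Let $z$ and $z'$ share their first $n>|V|^2$ edges. For some $j\leq|V|^2$, the common initial vertex of $T^jz$ and $T^jz'$ is the base of a loop $\ell$. Summing the variations gives, uniformly in $r\geq0$,
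\[ \delta(z)-\delta(z')=\delta(\ell^r\,T^jz)-\delta(\ell^r\,T^jz')+O(\vartheta^n). \]
As $r\to\infty$, the difference on the right tends to $0$ by uniform continuity of $\delta$. This proves the claim.

Order the vertices. We construct by induction H\"older functions $\xi_p$ on $Y^p$ such that $\xi_p-\xi_{p'}=\chi_p-\chi_{p'}$ on $Y^p\cap Y^{p'}$. This requirement prescribes $\xi_p$ on $\bigcup_{p'<p}(Y^p\cap Y^{p'})$. The prescriptions are consistent by the induction hypothesis. They define a H\"older function, by the claim and the gluing property. McShane's extension theorem extends it to a H\"older function on $Y^p$.

The functions $\chi_p-\xi_p$ agree on overlaps. So they define a continuous function $\zeta$ on $Y=\bigcup_pY^p$. The $\xi_p$ define a H\"older function $\xi$ on $\tilde Y$, and $\zeta\circ\lambda=\chi-\xi$. The potential $\phi'=\phi+\zeta-\zeta\circ T$ satisfies
\[ \phi'\circ\lambda=\log\tilde g-\xi+\xi\circ T . \]
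So $\phi'$ is H\"older on each $Y^p$. By the gluing property it is H\"older on $Y$. \qed

\subsection{Proof of Lemma~\ref{memory}}\label{pf-memory}
We use the notation of Section~\ref{operators}; now $\nu$ need not be Gibbsian. The set $\{\Pi f:\|f\|\leq1\}$ is compact in $L^1(\nu)$, so martingale convergence is uniform on it:
\[ \delta_m:=\sup_{\|f\|\leq1}\|\Pi f-E_m\Pi f\|_{L^1(\nu)}\longrightarrow0 . \]
Put $\eta=1/(16C_0)$ and $C_3=1+C_0/\eta$. Choose $\epsilon$, then $k$ and $K$ from Lemma~\ref{ehrling}, and then $m$, so that $C_3(\epsilon C_0+K\delta_m)\leq1/16$.

Fix $f\in\cF$, an admissible word $u$, and a representative $f'$ at $u$. For a word $w$ put $p_w=\nu[uw]/\nu[u]=\int_{[w]}\Pi\bar h_u\,d\nu$. The sums below are over $w\in B^m$ and $v\in B^k$ with $uwv$ admissible. Call $w$ \emph{light} if $p_w<\eta\,\nu[w]$, and \emph{heavy} otherwise.

For light words, Eq.~\eqref{rep} with $t=0$ and Eq.~\eqref{LY} give
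\[ \sum_{w\text{ light},\,v}p_{wv}\leq\eta,\qquad\sum_{w\text{ light},\,v}p_{wv}N_{uwv}\leq C_0\|f'\| . \]

For heavy $w$, let $t_w=p_w^{-1}\int_{[w]}\Pi f'\,d\nu$ and $f_w=f'-t_w\bar h_u$. Then $|t_w|\leq\|f'\|/\eta$, so $\|L_wf_w\|\leq C_0C_3\nu[w]\|f'\|$. Since $\Pi f_w$ has mean zero on $[w]$, Eq.~\eqref{Pi} gives
\[ |L_wf_w|_1\leq\int_{[w]}\Big(|\Pi f'-E_m\Pi f'|+\frac{\|f'\|}{\eta}\,|\Pi\bar h_u-E_m\Pi\bar h_u|\Big)d\nu . \]
These quantities add up to at most $C_3\delta_m\|f'\|$. By~\eqref{rep} and Lemma~\ref{ehrling},
\[ \sum_{w\text{ heavy},\,v}p_{wv}N_{uwv}\leq C_3(\epsilon C_0+K\delta_m)\|f'\|\leq\tfrac1{16}\|f'\| . \]

Apply the Cauchy--Schwarz inequality separately to the light and to the heavy words:
\[ \sum_{w,v}p_{wv}\sqrt{N_{uwv}}\leq\sqrt{\eta C_0\|f'\|}+\sqrt{\|f'\|/16}=\tfrac12\sqrt{\|f'\|}. \]
Taking the infimum over $f'$ and iterating, we obtain
\[ \sum_{|u|=n}\nu[u]\sqrt{N_u}\leq2^{-j}\sqrt{\|f\|}\qquad\text{for }n=j(m+k). \]
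For $|u|=n$, Eq.~\eqref{Pi} gives
\[ \int_{[u]}|\Pi f-E_n\Pi f|\,d\nu\leq2\inf_{t\in\R}\int_{[u]}|\Pi f-t|\,d\nu\leq2\nu[u]N_u . \]
Since $N_u\leq C_0\|f\|$, it follows that $\delta_{j(m+k)}\leq2\sqrt{C_0}\,2^{-j}$. Finally $\delta_{n'}\leq2\delta_n$ for $n'\geq n$, so $\delta_n$ decays exponentially. The lemma is the case $f=h_b$. \qed

\end{document}
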